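\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AI}{A_\infty}
\newcommand{\BT}{\bar{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\UL}[1]{\underline{#1}}
\newcommand{\tor}[1]{{}_{#1}R}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Strong homotopy inner products over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
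We characterize the strong homotopy inner products of an $\AI$-algebra which is free over an arbitrary commutative ring. To the three conditions found by Cho in characteristic zero one must add a fourth, concerning periodic words. We determine exactly the rings and dimensions for which it can be omitted.

We also show that in every dimension $d\geq 2$ the cochain algebra of a connected sum of two tori has no cyclic model unless the ground ring contains $\QQ$. Hence the theorem of Kontsevich and Soibelman on cyclic models fails for closed manifolds in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}
A cyclic symmetric inner product on an $\AI$-algebra is a non-degenerate pairing for which the expressions $\langle m_k(a_1,\cdots,a_k),a_{k+1}\rangle$ are invariant, up to sign, under rotation of the inputs. Such a pairing does not survive a homotopy equivalence. What survives is an $\AI$-bimodule map $\phi:A\to A^*$, an infinity inner product in the sense of Tradler \cite{T}. Cho \cite{C} called $\phi$ a \emph{strong homotopy inner product} if it is the pull-back of a cyclic symmetric inner product along a quasi-isomorphism $A\to B$. His main theorem \cite[Theorem 5.1]{C} says that, over a field of characteristic zero, $A$ has a strong homotopy inner product if and only if it has a bimodule map which is skew symmetric, closed and homologically non-degenerate.

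The theorem is closely related to that of Kontsevich and Soibelman \cite{KS}, by which a proper Calabi--Yau structure (a non-degenerate cyclic cohomology class) gives a cyclic minimal model. Cho and Lee \cite{CL} made the relation explicit, Amorim and Tu \cite{AT} proved a unital version for categories, and van Garderen \cite{vG} treated the analytic setting. Giterman and Solomon \cite{GS} have recently relaxed closedness up to homotopy. All these works are in characteristic zero. Their cyclic models come from the non-commutative Darboux theorem (see also Kajiura \cite{Kaj}), whose proof divides by the length of a word.

Floer theory, on the other hand, is often defined over $\ZZ$ or $\FF_p$. Ganatra \cite{G} constructs proper Calabi--Yau structures on Fukaya categories over any field. He remarks that in positive characteristic the cohomology of cyclic groups obstructs the passage to cyclic symmetry. We know of no criterion for the existence of a cyclic model in this setting.

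Our main result, Theorem \ref{thm:main}, gives such a criterion over any commutative ring $R$. A bimodule map $\phi$ is a strong homotopy inner product if and only if it satisfies the three conditions of Cho and its values on periodic words lie in certain explicit ideals. This is stronger than the known statement even in characteristic zero. No finiteness is assumed, and the conclusion concerns $\phi$ itself, whereas in \cite{C,CL} a map which is degenerate on the chain level has to be replaced by an equivalent one. The cyclic algebra we construct has infinite rank in general. Minimal models and models of finite rank are given by Theorem \ref{thm:finite}.

We then decide when the new condition is superfluous (Theorem \ref{thm:rings}). For inner products of dimension $d$ over a field of characteristic $p>0$, the theorem of Cho fails exactly when $p$ is odd and divides $d-2$. Over $\ZZ$ it fails exactly when $d\equiv 2 \pmod 4$ and $d\neq 2$. For $d=3$ it holds over every ring.

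One might hope that the theorem of Kontsevich and Soibelman also survives in most dimensions, or at least for algebras coming from geometry. It does not. For $d\geq 2$, the cochain algebra $C^*(\TT^d\#\TT^d;R)$ has a bimodule map with the three properties if and only if $R$ contains $\QQ$ (Theorem \ref{thm:mfd}), although it is proper Calabi--Yau over every field \cite{BD}. Cho asked whether the filtered $\AI$-algebra of a Lagrangian submanifold can be made cyclic, and Fukaya \cite{F} achieved this with real coefficients. By Corollary \ref{cor:fil}, this is impossible in general over $\ZZ$ or $\FF_p$.

The closest earlier result to Theorem \ref{thm:mfd} is due to P\'al and Quick \cite{PQ}. They prove that the mod $p$ cochains of a pro-$p$ surface group of genus at least two are not formal. For surfaces, cyclicity and formality are nearly the same question, so the case $d=2$, $R=\FF_p$ is essentially theirs. Our proof is independent of their work.

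Some of our tools adapt known ideas. Closed two-forms are identified with sums of commutators in \cite{KS}, and the homology of cyclic groups enters the cyclic homology of a tensor algebra in \cite{LQ}. Acyclic summands are used to obtain strict Poincar\'e duality in \cite{LS}. Non-exactness of a volume form is used as an obstruction for manifolds in \cite{D}.

\section{Sign conventions and the ground ring}
Let $R\neq 0$ be a commutative ring, and write $\tor{n}=\{c\in R : nc=0\}$. All modules are $\ZZ$-graded. For an $\AI$-algebra $A$ we put $V=A[1]$. The symbol $|a|$ denotes the degree in $V$, and all signs are Koszul signs for this degree.

Let $\BT V=\bigoplus_{n\geq 1}V^{\otimes n}$, with the coproduct $\Delta$ which cuts a word into two non-empty parts. An $\AI$-structure is a map $m:\BT V\to V$ of degree one whose coderivation satisfies $\WH{m}^2=0$. No unit is required. A homomorphism is a map $f:\BT V\to V'$ of degree zero whose coalgebra map $\WH{f}$ commutes with the codifferentials. It is an \emph{equivalence} if $f_1$ is a homotopy equivalence of complexes. Over a field, this means a quasi-isomorphism.

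We use two standard facts. First, let $g:\BT V\to V$ have degree zero, with $g_1$ invertible. Then $\WH{g}$ is invertible, and $g$ is an isomorphism onto the $\AI$-algebra with codifferential $\WH{g}\WH{m}\WH{g}^{-1}$. We call this a \emph{change of coordinates}. The second fact is homotopy transfer \cite{M}. If $P\to A$ and $A\to P$ are mutually inverse homotopy equivalences of complexes, then the differential of $P$ extends to an $\AI$-structure for which both maps extend to homomorphisms.

We fix the dimension $d$ of our inner products and put
$$s=d-2,\qquad (V^\vee)^j=\mathrm{Hom}(V^{s-j},R).$$
Thus $V^\vee$ is the suitably shifted dual $A^*$. Unless we say otherwise, a multilinear functional vanishes on inputs whose total degree is not $s$. For a bilinear functional $\gamma$, put $\gamma^t(v,w)=(-1)^{|v||w|}\gamma(w,v)$. We call $\beta$ \emph{skew} if $\beta^t=-\beta$, and \emph{even} if $\beta=\gamma-\gamma^t$ for some $\gamma$.

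\begin{definition}\label{def:cyc}
A cyclic $\AI$-algebra is an $\AI$-algebra with a skew pairing on $V$ such that
\begin{equation}\label{eq:cyc}
\langle m_k(a_1,\cdots,a_k),a_{k+1}\rangle=(-1)^{|a_1|(|a_2|+\cdots+|a_{k+1}|)}\langle m_k(a_2,\cdots,a_{k+1}),a_1\rangle
\end{equation}
for all $k\geq 1$, and such that the induced chain map $V\to V^\vee$ is an injective quasi-isomorphism. The pairing is perfect if this map is bijective.
\end{definition}
For finite dimensional algebras over a field, this is the usual definition.

\section{Infinity inner products and forms on the bar complex}
In this section we encode a skew symmetric closed bimodule map by a single functional on $\BT V$, and compute the obstruction to its exactness.

An $\AI$-bimodule map $\phi:A\to A^*$ is a family of multilinear functionals $\phi_{k,l}(\vec a,\UL{v},\vec b)(w)$. Given a word $a_1\otimes\cdots\otimes a_n$ and positions $i\neq j$, we write, following \cite{C},
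$$[i,j]=\pm\phi(a_{j+1},\cdots,\UL{a_i},\cdots,a_{j-1})(a_j).$$
Here the indices are taken mod $n$, and the sign is that of the rotation. Thus $\phi$ is a functional on cyclic words with an ordered pair of marked letters.

A \emph{block} is a string of cyclically consecutive letters. When $m$ or $f$ contracts a block to one letter, this letter inherits any mark in the block. The bimodule equation of \cite[Section 3]{C} says that the values of $\phi$ sum to zero over all contractions by $m$ of one block not containing both marks. For a homomorphism $f$, the pull-back $f^*\phi$ is the composite $\widetilde f^*\circ\phi\circ\widetilde f$ of \cite{C}. It is computed by cutting the cyclic word into blocks with the two marks in different blocks, contracting each block by $f$, applying $\phi$, and summing over all such cuttings.

\begin{definition}[\cite{C}]
A bimodule map $\phi:A\to A^*$ is a strong homotopy inner product if $\phi=f^*\psi$ for an equivalence $f:A\to B$ to a cyclic $\AI$-algebra. Here $\psi_{0,0}$ is the pairing of $B$, and the other components of $\psi$ are zero.
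\end{definition}

The three conditions of Cho are the following.
\begin{enumerate}
\item (Skew symmetry) $[i,j]=-[j,i]$.
\item (Closedness) $[i,j]+[j,k]+[k,i]=0$ for $i<j<k$.
\item (Homological non-degeneracy) $\phi_{0,0}:V\to V^\vee$ is a quasi-isomorphism.
\end{enumerate}

On $V^{\otimes n}$, define
$$\tau(a_1\otimes\cdots\otimes a_n)=\pm a_2\otimes\cdots\otimes a_n\otimes a_1,\qquad N=1+\tau+\cdots+\tau^{n-1}.$$
A \emph{form} is a functional $\omega$ on $\BT V$. It is \emph{closed} if $\omega N=0$, \emph{exact} if $\omega=\alpha(1-\tau)$ for some form $\alpha$, and a \emph{cocycle} if $\omega\WH{m}=0$. We put $f^*\omega=\omega\WH{f}$. A skew pairing on $V$ is the same as a closed form supported in length two, and we call such a form \emph{constant}. It is a cocycle exactly when \eqref{eq:cyc} holds.

To $\phi$ we attach the form which vanishes in length one and is otherwise given by
$$\omega_\phi(a_1\otimes\cdots\otimes a_n)=\phi_{0,n-2}(\UL{a_1},a_2,\cdots,a_{n-1})(a_n).$$
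That these values determine $\phi$ was observed in \cite[Section 5]{C}.

\begin{lemma}\label{lem:dict}
The map $\phi\mapsto\omega_\phi$ is a bijection from families of functionals satisfying (1) and (2) to closed forms. It commutes with pull-back along any coalgebra map $\WH f$, and such pull-backs preserve closed forms. The family $\phi$ is a bimodule map if and only if $\omega_\phi$ is a cocycle.
\end{lemma}
\begin{proof}
Fix a word $w$ of length $n$, and put $\omega_g=\omega(\tau^gw)$. This is the value of $\omega$ on the cyclic word cut open at the gap after $a_g$. For $\omega=\omega_\phi$ we have $\omega_g=[g+1,g]$. With the convention $[i,i]=0$, conditions (1) and (2) say that $[i,j]+[j,k]=[i,k]$ for all positions. Hence $\sum_g\omega_g=0$, and
\begin{equation}\label{eq:arc}
[i,j]=\omega_j+\omega_{j+1}+\cdots+\omega_{i-1},
\end{equation}
the sum being over the gaps of the arc from $a_j$ to $a_i$. Conversely, for a closed form, \eqref{eq:arc} defines a family satisfying (1) and (2).

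Now sum $(\omega\WH{f})_g$ over the gaps of this arc. The result is a sum over all cuttings of the cyclic word into blocks. For each cutting there is an inner sum, over those gaps of the arc which are not interior to a block. If $a_i$ and $a_j$ lie in different blocks, the inner sum is the value of $\phi$ on the contracted word, by \eqref{eq:arc}. If they lie in the same block, one of the two arcs between them is inside that block. The inner sum is then either empty or taken over all gaps of the contracted word, so it vanishes. The total is therefore the value of $f^*\phi$. Summing over all gaps instead shows that $\omega\WH f$ is closed.

The same computation, with a single block contracted by $m$, identifies the sum of $(\omega\WH{m})_g$ over the arc with the left hand side of the bimodule equation. Arcs with one gap show that this equation is equivalent to $\omega\WH m=0$.
\end{proof}

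\begin{lemma}\label{lem:exact}
A form is exact if and only if it equals $\beta\Delta$ for an even bilinear functional $\beta$ on $\BT V$. Composition with $\WH{f}$ or with $\WH{m}$ preserves exact forms (of any degree).
\end{lemma}
\begin{proof}
Let $\gamma$ be bilinear on $\BT V$, and regard its restriction to $V^{\otimes i}\otimes V^{\otimes(n-i)}$ as a functional $\gamma_i$ on $V^{\otimes n}$. In length $n$,
\begin{equation}\label{eq:gamma}
(\gamma-\gamma^t)\Delta=\sum_{i=1}^{n-1}\gamma_i(1-\tau^{n-i}).
\end{equation}
This is exact, and the terms with $i=n-1$ already give every exact form. The last statement follows from $\Delta\WH f=(\WH f\otimes\WH f)\Delta$ and $\Delta\WH m=(\WH m\otimes 1+1\otimes\WH m)\Delta$.
\end{proof}

Suppose that $V$ is free, and fix a homogeneous basis. Every word in the basis is uniquely a power $u^r$ of a \emph{primitive} word $u$, that is, one which is not a proper power. Let $u=a_1\otimes\cdots\otimes a_l$ have degree $e$, where $re=s$. The \emph{period} of a form at $u^r$ is
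$$\per_\omega(u^r)=\sum_{i=0}^{l-1}\omega(\tau^iu^r).$$
For $r\geq2$, formula \eqref{eq:arc} shows that the period of $\omega_\phi$ is a single value of $\phi$:
\begin{equation}\label{eq:per}
\per_{\omega_\phi}(u^r)=\phi(a_1,\cdots,a_{l-1},\UL{a_l},u^{r-2},a_1,\cdots,a_{l-1})(a_l).
\end{equation}
Put $\epsilon=(-1)^{(r-1)e}$, so that $\tau^lu^r=\epsilon u^r$. Let $Z(r,e)$ be $\tor{r}$ if $\epsilon=1$, and $R$ if $\epsilon=-1$. Finally, let
\begin{equation}\label{eq:J}
J(r,e)=\begin{cases}
0 & r \text{ odd},\\
\tor{2} & r \text{ even},\ e\text{ even},\\
R & r\equiv 2 \pmod 4,\ e\text{ odd},\\
2R+\tor{2} & r\equiv 0 \pmod 4,\ e\text{ odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:per}
Let $V$ be free and let $\omega$ be a form.
\begin{itemize}
\item[(a)] $\omega$ is closed if and only if all its periods lie in $Z(r,e)$.
\item[(b)] $\omega$ is exact if and only if all its periods lie in $(1-\epsilon)R$.
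\item[(c)] $\omega=\beta\Delta$ for a skew bilinear functional $\beta$ on $\BT V$ if and only if all its periods lie in $J(r,e)$.
\end{itemize}
\end{lemma}
\begin{proof}
As a module with the operator $\tau$, $\BT V$ is a direct sum over the rotation classes of words. The summand of $u^r$ has the basis $w_i=\tau^iu^r$, $0\leq i<l$, and $w_l=\epsilon w_0$. We have $\omega N(w_i)=(1+\epsilon+\cdots+\epsilon^{r-1})\per_\omega(u^r)$, which gives (a). The equations $\alpha(w_i)-\alpha(w_{i+1})=\omega(w_i)$ determine $\alpha$ from $\alpha(w_0)$, subject only to $(1-\epsilon)\alpha(w_0)=\per_\omega(u^r)$. This gives (b).

For (c), order the words totally. A skew $\beta$ is then the sum of an even functional and a diagonal one $\beta'$. The entries $b_v=\beta'(v,v)$, for words $v$ of degree $s/2$, are subject only to $(1+(-1)^{s/2})b_v=0$. The form $\beta'\Delta$ takes the value $b_v$ on $v^2$ and vanishes on words which are not squares. A rotation of $u^r$ is a square exactly when $r$ is even. So the periods of $\beta'\Delta$ vanish for odd $r$. For even $r$ they can be chosen freely in $R$ if $s/2$ is odd, and in $\tor{2}$ if $s/2$ is even. By Lemma \ref{lem:exact} and (b), the even part contributes $(1-\epsilon)R$. The sum of the two ideals is \eqref{eq:J}.
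\end{proof}

\section{Characterization of strong homotopy inner products over a ring}

\begin{theorem}\label{thm:main}
Let $A$ be an $\AI$-algebra which is a free graded module, of any rank, over a commutative ring $R$. An $\AI$-bimodule map $\phi:A\to A^*$ of dimension $d$ is a strong homotopy inner product if and only if it satisfies (1), (2), (3) and the following condition.
\begin{itemize}
\item[(4)] (Period condition) For every primitive word $u$ of degree $e$ and every $r\geq 2$ with $re=d-2$, the value \eqref{eq:per} lies in the ideal $J(r,e)$.
\end{itemize}
\end{theorem}
\begin{remark}
If $R$ contains $\QQ$, then (4) follows from (1) and (2) by Lemma \ref{lem:per}(a). Over a field, \cite{C} asks only that $\phi_{0,0}$ be injective on cohomology. The theorem and its proof are unchanged if this weaker meaning is used both in (3) and in Definition \ref{def:cyc}. It then covers arbitrary infinite dimensional cohomology.
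\end{remark}
\begin{proof}
Put $\omega=\omega_\phi$. If $f$ is an equivalence and $\phi=f^*\psi$, then $\phi_{0,0}=f_1^\vee\psi_{0,0}f_1$. So (3) holds for $\phi$ if and only if it holds for $\psi$.

We begin with necessity. Let $\phi=f^*\psi$ be a strong homotopy inner product. Then (3) holds, and (1) and (2) follow from Lemma \ref{lem:dict}. Moreover $\omega=\beta\Delta$ with $\beta(v,w)=\langle f(v),f(w)\rangle$, so (4) follows from Lemma \ref{lem:per}(c).

For sufficiency we enlarge $A$ three times. The first enlargement makes $\omega$ constant up to an exact form, the second makes it constant, and the third makes it non-degenerate.

For a graded module $U$, let $K(U)$ be the $\AI$-algebra whose shifted module is $U\oplus U'$. Here $U'$ is a copy of $U$ with degrees raised by one, and the only non-zero operation is $m_1(u)=u'$. The inclusion of $A$ in the direct product $A\times K(U)$ is an equivalence. Forms and maps defined on one factor are extended to the product by means of the projection.

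\medskip
\noindent\emph{First enlargement.} By (4) and Lemma \ref{lem:per}, we have $\omega=\beta\Delta$ with $\beta$ skew. (The periods with $r=1$ vanish since $\omega$ is closed.) Let $W$ be the part of $\BT V$ of degree $s/2$, which is zero if $s$ is odd. Let $F:\BT V\to W$ be the projection and let $\beta_0$ be the restriction of $\beta$ to $W$. The functional $\beta-\beta_0(F\otimes F)$ is skew and pairs only elements of different degrees, so it is even. Hence $\omega-F^*\beta_0$ is exact.

On $A\times K(W)$, regard $\beta_0$ as a constant form supported on the new summand $W$. It is a cocycle, because no operation has a component in $W$. So $\omega+\beta_0$ is a cocycle restricting to $\omega$ on $A$. Consider the change of coordinates $g=\id+F$, with $F$ taking values in the new summand. Its linear part is invertible since $F_1^2=0$. Writing $p$ for the linear projection to $W$, we have
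$$g^*\beta_0=\beta_0+F^*\beta_0+(\gamma-\gamma^t)\Delta,\qquad \gamma=\beta_0(p\otimes F).$$
Thus $\omega+\beta_0-g^*\beta_0$ is exact. By Lemma \ref{lem:exact}, in the new coordinates our cocycle is the sum of a constant form and an exact form. The underlying module is still free.

\medskip
\noindent\emph{Second enlargement.} The next lemma imitates the translation of a cotangent bundle by a one-form. It requires no non-degeneracy.

\begin{lemma}\label{lem:graph}
Let $A$ be any $\AI$-algebra, and let $\omega=\beta+\alpha(1-\tau)$ be a cocycle with $\beta$ constant. Put $D=V^\vee$. There are an $\AI$-algebra $A^+$ on $V\oplus D\oplus D'$, a constant cocycle $\beta^+$ on it, and a homomorphism $f:A\to A^+$ with $f^*\beta^+=\omega$. The map $f_1$ embeds $A$ as a direct summand with contractible complement. The pairing $\beta^+$ is the evaluation on $D\otimes V$. If $\alpha=0$, then $f$ is the linear inclusion.
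\end{lemma}
\begin{proof}
We may assume that $\alpha$ vanishes in length one. On $A\times K(D)$, define
$$\ev(\xi\otimes v)=\xi(v),\qquad \chi(\xi'\otimes v)=\xi(v),\qquad \mu_k(\xi'\otimes w)=(-1)^{|\xi'|}\xi(m_k(w))$$
for $\xi\in D$, $v\in V$ and $w\in V^{\otimes k}$. These functionals are zero on all other summands, and $\chi$ is supported in degree $s+1$. As bilinear functionals, $\chi(\WH m\otimes1+1\otimes\WH m)=\ev+\sum_k\mu_k$. Therefore \eqref{eq:gamma} gives
$$\chi(1-\tau)\WH{m}=\ev(1-\tau)+\sum_{k\geq1}\mu_k(1-\tau^k).$$
The form $\omega^+=\omega+\chi(1-\tau)\WH{m}$ is a cocycle which restricts to $\omega$ on $A$. We can write it as
$$\omega^+=\beta+(\ev+\alpha')(1-\tau),\qquad \alpha'=\alpha+\sum_{k\geq 1}\sum_{i=0}^{k-1}\mu_k\tau^i.$$
The term $\mu_k\tau^i$ is supported on $V^{\otimes i}\otimes D'\otimes V^{\otimes(k-i)}$. Hence $\alpha'$ is supported on words of length at least two which end in $V$ and have no letter in $D$.

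Define a map $h$ of degree zero, with values in $D$, by $h(w)(v)=\alpha'(w\otimes v)$. Since $h_1$ vanishes on $D$, the map $g=\id+h$ is a change of coordinates. Put $\beta^+=\beta+\ev(1-\tau)$. The $V$-component of $g$ is the linear projection. So $g^*\beta=\beta$, and $\ev(g\otimes g)$ is supported on pairs $(w,v)$ with $v\in V$, where its value is $(\ev+\alpha')(w\otimes v)$. By \eqref{eq:gamma}, we get $g^*\beta^+=\omega^+$.

Let $A^+$ be $A\times K(D)$ in the new coordinates, and let $f$ be the restriction of $g$ to $A$. The complement of $f_1(A)$ is $g_1(K(D))$. If $\alpha=0$, then $h$ vanishes on $\BT V$, so $f$ is the linear inclusion.
\end{proof}

Applying the lemma, we obtain an equivalence $A\to B_0$ which pulls a constant cocycle back to the original form $\omega$.

\medskip
\noindent\emph{Third enlargement.} Apply the lemma repeatedly with $\alpha=0$, setting $B_{n+1}=B_n^+$. This gives $\AI$-subalgebras $B_0\subset B_1\subset\cdots$ with compatible constant cocycles. Let $B$ be their union. As a complex, $B$ is the direct sum of $B_0$ and contractible complexes, so $A\to B$ is an equivalence.

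Each $B_n$ is a direct sum of free modules and dual modules, so linear functionals separate its elements. Hence every non-zero element of $B_n$ pairs non-trivially with some element of $B_{n+1}$, and the map from $B$ to its dual is injective. By Lemma \ref{lem:dict}, the pairing of $B$ pulls back to $\phi$. It is homologically non-degenerate by (3) and the first paragraph of the proof. So $B$ is cyclic.
\end{proof}

\section{Relation to the Darboux theorem}
Applications often require a perfect pairing. The Darboux theorem provides one over any ring, once closedness is replaced by exactness.

\begin{theorem}\label{thm:finite}
Suppose that the complex $A$ is homotopy equivalent to its cohomology $H$, and that $H$ is finitely generated and projective in each degree. Let $\phi$ be a bimodule map satisfying (1), (2), (3), with $\omega_\phi$ exact.
\begin{itemize}
\item[(a)] There are a minimal cyclic structure on $H$, with a perfect even pairing $\psi$, and an equivalence $i:H\to A$ with $i^*\phi=\psi$.
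\item[(b)] If $A$ is finitely generated and projective, then $\phi=f^*\psi$ for an equivalence $f:A\to B$, where $B$ is finitely generated, projective and cyclic, with a perfect even pairing $\psi$.
\end{itemize}
\end{theorem}
\begin{remark}
Exactness is necessary in (b), by Lemma \ref{lem:exact}. For free $A$, it is equivalent to (4) whenever $d$ is odd or $2$ is invertible. By Lemma \ref{lem:per}, it follows from (1) and (2) if $A$ is free and $d-2$ is invertible in $R$. Over a field, the hypotheses on $H$ follow from (3).
\end{remark}
\begin{proof}
We first treat an exact form $\omega$ whose length two part $\beta$ is perfect. We claim that $\omega=g^*\beta$ for a change of coordinates with $g_1=\id$. Suppose that $g_1,\cdots,g_{n-2}$ have been chosen, where $n\geq 3$. Since $\beta$ is even, Lemma \ref{lem:exact} shows that
$$\omega|_{V^{\otimes n}}-\sum_{i=2}^{n-2}\beta(g_i\otimes g_{n-i})$$
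is exact. Write it as $\alpha(1-\tau)$, and define $g_{n-1}$ by $\beta(g_{n-1}(w),v)=\alpha(w\otimes v)$. By skew symmetry, $\beta(g_{n-1}\otimes\id)+\beta(\id\otimes g_{n-1})=\alpha(1-\tau)$. This proves the claim. If $\omega$ is a cocycle, then $\beta$ is a cocycle in the new coordinates.

For (a), transfer the $\AI$-structure to $H$ and pull back $\omega_\phi$. The result is an exact cocycle, whose length two part is perfect by (3). The claim applies to it.

For (b), let $\beta$ be the length two part of $\omega_\phi$. It is perfect on $H$, so $V=H[1]\oplus C$ as a complex, where $C$ is the orthogonal complement. This complement is contractible. Regard the dual complex $C^\vee$ as the shifted module of an $\AI$-algebra with $m_1$ only. The evaluation $\ev$ on $C^\vee\otimes C$, extended by zero, is a cocycle on the contractible complex $C^\vee\otimes V$. So $\ev=\chi(m_1\otimes1+1\otimes m_1)$ for some $\chi$.

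On the product of $A$ and $C^\vee$, the form $\omega_\phi+\chi(1-\tau)\WH m$ is an exact cocycle restricting to $\omega_\phi$. Its length two part is $\beta+\ev(1-\tau)$, which is perfect on $H[1]\oplus C\oplus C^\vee$. The claim applies again.
\end{proof}

\section{Rings for which three conditions suffice}
The failure of (4) for one map $\phi$ does not by itself exclude another strong homotopy inner product on the same algebra. We now give examples in which all of them are excluded.

From here on we use the dual language of \cite{KS,Kaj}. If $V$ has a finite basis, forms are non-commutative power series without constant term in the dual variables. A dual variable has the degree opposite to that of its basis element. Up to sign, composition with $\WH m$ is a derivation $Q$ of degree one with $Q^2=0$. Homomorphisms become substitutions commuting with $Q$. A series is closed if it is killed by the sum $N$ of the signed rotations of its words. Graded commutators are closed, and substitutions preserve closed series by Lemma \ref{lem:dict}.

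\begin{theorem}\label{thm:rings}
For a commutative ring $R$ and a dimension $d$, the following are equivalent.
\begin{itemize}
\item[(i)] On every $\AI$-algebra which is free over $R$, every bimodule map satisfying (1), (2), (3) is a strong homotopy inner product.
\item[(ii)] Every minimal $\AI$-algebra which is free of rank six and has such a bimodule map has some strong homotopy inner product of dimension $d$.
\item[(iii)] We have $\tor{p}=0$ for every odd prime $p$ dividing $d-2$. In addition, $\tor{4}=\tor{2}$ if $d=2$, and $2\in 4R$ if $d-2$ is a non-zero multiple of $4$.
\end{itemize}
\end{theorem}
\begin{proof}
We compare each statement with the condition
\begin{equation}\label{eq:ZJ}
Z(r,e)\subset J(r,e)\quad\text{whenever } r\geq2,\ re=s.
\end{equation}

Assume \eqref{eq:ZJ}. Taking $r=p$ gives the first part of (iii). If $s=0$, take $(r,e)=(4,0)$. If $s$ is a non-zero multiple of $4$, take for $r$ the largest power of $2$ dividing $s$. Then $1=2a+b$ with $2b=0$, so $2=4a$.

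Conversely, assume (iii). For odd $r$ we have $\tor{r}=0$. If $r$ and $e$ are even, then $4$ divides $s$, and $\tor{4}=\tor{2}$ because this also follows from $2\in4R$. Hence $\tor{r}=\tor{2}$. If $4$ divides $r$ and $e$ is odd, then $2=4a$ for some $a$, and $1=2a+(1-2a)\in J(r,e)$. In the remaining case $J(r,e)=R$. So (iii) is equivalent to \eqref{eq:ZJ}.

By Lemma \ref{lem:per}(a) and Theorem \ref{thm:main}, \eqref{eq:ZJ} implies (i), which implies (ii). It remains to contradict (ii), given an element $c\in Z(r,e)\setminus J(r,e)$. Take six variables with degrees
$$|z|=1,\quad |x_1|=-e,\quad |x_2|=0,\quad |y_i|=-s-|x_i|,\quad |t|=-s-1.$$
Put $\rho=[x_1,y_1]+[x_2,y_2]+c(x_1x_2)^r$, where the brackets are graded commutators, and define
\begin{equation}\label{eq:ex}
Qz=z^2,\quad Qx_i=[z,x_i],\quad Qy_i=[z,y_i],\quad Qt=[z,t]+\rho.
\end{equation}
Since $[z,[z,a]]=[z^2,a]$ and $Q\rho=[z,\rho]$, we have $Q^2=0$. This defines a minimal $\AI$-algebra, with a strict unit dual to $\pm z$. The series $Qt$ is a cocycle with perfect quadratic part. It is closed because $c\in Z(r,e)$. So it defines a bimodule map satisfying (1), (2), (3).

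Let $\omega=\sum_w\omega_w w$ be the form of any bimodule map with these properties. The only monomials on the right hand sides of \eqref{eq:ex} are $za$ and $az$ for a variable $a$, together with $x_iy_i$, $y_ix_i$ and $(x_1x_2)^r$. Comparing the coefficients of $zat$, $z(x_1x_2)^r$ and $z(x_2x_1)^r$ in $Q\omega=0$, we get
$$\omega_{at}=0\ \ (a\neq z),\qquad \omega_{(x_1x_2)^r}=c\,\omega_{zt},\qquad \omega_{(x_2x_1)^r}=0.$$
The matrix $(\omega_{ab})$ is invertible by (3), so $\omega_{zt}$ is a unit. The period of $\omega$ at the word dual to $(x_1x_2)^r$ is $\pm c\,\omega_{zt}$, which is not in $J(r,e)$. By Theorem \ref{thm:main}, the algebra has no strong homotopy inner product of dimension $d$.
\end{proof}

\begin{remark}
The series $\rho$ is modelled on the defining relation of a Demushkin group.

A field of characteristic two satisfies (iii), but there the cyclic model cannot always be minimal. Take $d\neq0$ even, $r=2$ and $c=1$. The coefficient of $zaa$ gives $\omega_{aa}=0$ for $a\neq z$, and $\omega_{zz}=0$ by degree. A cyclic minimal model of dimension $d$ would be isomorphic to \eqref{eq:ex}, so its pairing would be even. Its pull-back would be exact, which contradicts the non-zero period found above.
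\end{remark}

\section{The cochain algebra of a closed manifold}
Let $\TT^d$ be the $d$-dimensional torus, and let $C^*(M;R)$ be the algebra of normalized singular cochains.

\begin{theorem}\label{thm:mfd}
Let $d\geq2$, and let $M$ be a closed connected oriented $d$-manifold with a map of degree one to $\TT^d\#\TT^d$. Let $o$ be a cocycle representing its orientation class. Every bimodule map $\phi$ of dimension $d$ on $C^*(M;R)$ with the properties (1) and (2) satisfies
\begin{equation}\label{eq:div}
\phi_{0,0}(1)(o)\in nR\quad\text{for all } n\geq 2.
\end{equation}
Consequently, $C^*(M;R)$ has a bimodule map satisfying (1), (2), (3) if and only if $R$ contains $\QQ$. Over any other ring it has no strong homotopy inner product.
\end{theorem}
\begin{remark}
The theorem applies to every connected sum $Y\#\TT^d\#\TT^d$ with $Y$ closed and oriented. It implies that these manifolds are not formal over any field of positive characteristic, since the cohomology ring with the Poincar\'e pairing is cyclic.
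\end{remark}

We first prove a lemma about one torus. Let $E$ be a differential graded algebra with differential $\delta$ and a finite basis $e_j$. After changing the signs of some dual variables $x_j$, its derivation $Q$ is determined by
\begin{equation}\label{eq:MC}
(Q+\delta)\Xi+\Xi^2=0,\qquad \Xi=\sum_j x_je_j.
\end{equation}

Let $\Lambda$ be the exterior algebra on $a_1,\cdots,a_d$, and put $[d]=\{1,\cdots,d\}$. The augmentation ideal has the basis $a_I$, $\emptyset\neq I\subset[d]$. Let $\CO_\Lambda$ be the algebra of power series in the dual variables $x_I$, which have degree $1-|I|$. Then $Qx_I=\sum\pm x_{I'}x_{I''}$, summed over the ordered partitions of $I$ into two non-empty parts. In particular $Qx_i=0$ and $Qx_{\{i,j\}}=\pm[x_i,x_j]$.

Let $\theta\in\CO_\Lambda$ have degree $1-d$. If a word of $\theta$ contains $x_{[d]}$, all its other letters are among $x_1,\cdots,x_d$. Keep only these words, delete $x_{[d]}$, and let the remaining variables commute. This defines a series $v_\theta\in R[[x_1,\cdots,x_d]]$. For prime $n$, the coefficient in the next lemma is the one detected by the Cartier operator on $v_\theta\,dx_1\cdots dx_d$.

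\begin{lemma}\label{lem:torus}
If $Q\theta$ is closed, then for every $n\geq2$ the coefficient of $(x_1\cdots x_d)^{n-1}$ in $v_\theta$ lies in $nR$.
\end{lemma}
\begin{proof}
Give $x_I$ the indicator vector of $I$ as its multidegree. Both $Q$ and $N$ preserve multidegrees, so we may assume that $\theta$ is a polynomial of multidegree $(n,\cdots,n)$.

Let $\CK$ be the tensor product of a polynomial algebra on $x_{i,k}$ and an exterior algebra on $\xi_{i,k}$, where $1\leq i<d$ and $k\in\ZZ/n$. The degrees are $0$ and $-1$, and the differential is $\partial\xi_{i,k}=x_{i,k+1}-x_{i,k}$. Let $\sigma$ be the automorphism given by $k\mapsto k+1$. In $\CK\otimes\Lambda$, put
$$X_k=\sum_{i<d}x_{i,k}a_i,\qquad G_k=\prod_{i<d}(1+\xi_{i,k}a_i).$$
Then $X_k^2=0$ and $\partial G_k=(X_{k+1}-X_k)G_k$. Hence, with $e_{k,l}$ the matrix units, the element
$$\Xi=\sum_k e_{k,k}X_k+\sum_k e_{k,k+1}G_ka_d$$
satisfies $\partial\Xi+\Xi^2=0$. By \eqref{eq:MC}, its coefficients define a differential graded algebra map $\pi$ from the polynomials in $\CO_\Lambda$ to $n\times n$ matrices over $\CK$. For $i<d$ and $I\subset[d-1]$,
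$$\pi(x_i)=\sum_kx_{i,k}e_{k,k},\qquad \pi(x_{I\cup\{d\}})=\pm\sum_k\Big(\prod_{j\in I}\xi_{j,k}\Big)e_{k,k+1},$$
and the other variables go to zero.

Call a letter $x_I$ \emph{moving} if $d\in I$. A word $w$ of our multidegree has $n$ moving letters. In the product which computes $\pi(w)_{k,k}$, exactly one of them contributes its $(0,1)$ entry, and each does so for exactly one $k$. Put $\pi'(w)=\pi(w)_{0,0}$ if $w$ starts with a moving letter, and $\pi'(w)=0$ otherwise. Since $\CK$ is graded commutative, rotating that letter to the front gives $\tr\pi(w)=\pi'(Nw)$. Therefore the element $\zeta=\tr\pi(\theta)$ satisfies
\begin{equation}\label{eq:zeta}
\partial\zeta=\pi'(NQ\theta)=0,\qquad \zeta=\sum_{k}\sigma^k\big(\pi(\theta)_{0,0}\big).
\end{equation}

Fix $i$, and let $P$ be the subcomplex spanned by the monomials with $n$ factors in the variables $x_{i,k},\xi_{i,k}$. The elements in \eqref{eq:zeta} lie in $P^{\otimes(d-1)}\subset\CK$, with one factor for each $i$. Define functionals $\lambda_k$ on $P^{-1}$ by
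$$\lambda_k\Big(\sum_jf_j\xi_{i,j}\Big)=f_k(1,\cdots,1).$$
They vanish on boundaries, and $\lambda_0\sigma=\lambda_{-1}$. Let $\nu$ be the functional on $P^0$ whose value on a monomial is the exponent of $x_{i,0}$ minus one. Then $\nu\partial=\lambda_{-1}-\lambda_0$.

As an integer valued function on monomials, $\sum_k\nu\sigma^k=n-n=0$. So $\nu$ has sum zero on each $\sigma$-orbit, and $\nu=\eta\sigma-\eta$ for an integer valued function $\eta$. Thus $\bar\lambda=\lambda_0-\eta\partial$ is a $\sigma$-invariant cocycle cohomologous to $\lambda_0$. Their tensor powers are also cohomologous, and \eqref{eq:zeta} gives
$$\lambda_0^{\otimes(d-1)}(\zeta)=\bar\lambda^{\otimes(d-1)}(\zeta)=n\,\bar\lambda^{\otimes(d-1)}\big(\pi(\theta)_{0,0}\big)\in nR.$$

The left hand side sees only the terms containing $\xi_{1,0}\cdots\xi_{d-1,0}$. In these terms the letter contributing its $(0,1)$ entry is $x_{[d]}$, and the other letters are $x_1,\cdots,x_d$, each occurring $n-1$ times. Every such word is counted once, with the same sign. So the left hand side is the required coefficient, up to sign.
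\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
Put $c=\phi_{0,0}(1)(o)$ and $\theta(w)=\omega_\phi(1\otimes w)$. Since $\WH m(1\otimes w)=w-1\otimes\WH m w$, we have $\theta\WH m=\omega_\phi$. So $\theta\WH m$ is closed and $\theta(o)=c$. We shall pull $\theta$ back until Lemma \ref{lem:torus} applies.

\medskip
\noindent\emph{A finite subalgebra.} Divide the circle into two edges, both oriented from a vertex $0$ to a vertex $1$. Let $\kappa$ be the indicator function of the vertex $1$. Let $a$ be the cochain dual to the first edge, and let $a'$ be minus the cochain dual to the second. Then
$$\delta\kappa=a-a',\qquad \kappa a=\kappa a'=0,\qquad a\kappa=a,\qquad a'\kappa=a'.$$
The cubical cochain algebra of $\TT^d$ is the $d$-th tensor power of this algebra. Remove the interior of the cube which is the product of the second edges, and let $X$ be the double of what remains. Then $X\cong\TT^d\#\TT^d$. On the punctured torus, put
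$$o_i=a'_1\cdots a'_{i-1}a_i\cdots a_d,\qquad q_i=(-1)^{i-1}a'_1\cdots a'_{i-1}\kappa_ia_{i+1}\cdots a_d\qquad(1\leq i\leq d).$$
Thus $o_1=a_{[d]}$. With $o_{d+1}=0$, we have
$$\delta q_i=o_i-o_{i+1},\qquad a_iq_i=o_i.$$
Every other product of a $q_i$ with an $a_I$, $q_j$ or $o_j$, in either order, is zero.

All these cochains except $q_d$ contain a factor $a_j$, so they vanish on the boundary of the removed cube. We extend them by zero to $X$, and use a bar for the corresponding cochains on the second half. We let $q_d=\bar q_d$ be the cochain on $X$ given by $q_d$ on both halves, so that $\delta q_d=o_d+\bar o_d$. The cochains
$$a_I,\ \bar a_I\ \ (\emptyset\neq I\subsetneq[d]),\qquad o_i,\ \bar o_i,\ q_i,\ \bar q_i\ \ (1\leq i\leq d)$$
form a basis of a non-unital differential graded subalgebra $E$.

The standard triangulation of cubes gives a restriction map from singular to cubical cochains of $X$. It is multiplicative, because the shuffle map is a coalgebra map \cite{EM}. It is also a homotopy equivalence with a section. Transfer the singular structure along this section, and compose with the restriction. The composite has the identity as its linear part, so it is invertible. Hence the section extends to an $\AI$-homomorphism from cubical to singular cochains.

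Using the map $M\to X$, we obtain a homomorphism $E\to C^*(M;R)$. It sends the class of $\bar o_1$, which is dual to a single top cell, to $\pm[o]$. We pull $\theta$ back to $E$.

\medskip
\noindent\emph{Elimination of variables.} Let $x_I,y_I,t_i,\bar t_i,z_i,\bar z_i$ be the variables dual to $a_I,\bar a_I,o_i,\bar o_i,q_i,\bar q_i$, with $z_d=\bar z_d$. Let $\rho_x$ be the expression $Qx_{[d]}$ of $\CO_\Lambda$, and let $\rho_y$ be the same expression in the $y_I$. By \eqref{eq:MC}, $Q$ acts on the $x_I$ and $y_I$ as in $\CO_\Lambda$. After multiplying $z_i,\bar z_i$ by $(-1)^d$, the remaining equations are $Qz_i=Q\bar z_i=0$ and
$$Qt_i=z_{i-1}-(1+x_i)z_i,\qquad Q\bar t_i=\bar z_{i-1}-(1+y_i)\bar z_i,$$
where $z_0$ stands for $\rho_x$ and $\bar z_0$ for $\rho_y$.

Let $\CO$ be the algebra of power series in the $x_I,y_I$ with $\emptyset\neq I\subsetneq[d]$ and one more variable $t$, of degree $1-d$, with
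$$Qt=\rho_y-U\rho_x,\qquad U=(1+y_1)\cdots(1+y_d)(1+x_d)^{-1}\cdots(1+x_1)^{-1}.$$
Fix the $x_I$ and $y_I$, send $\bar t_1$ to $t$, send all other $t_i,\bar t_i$ to zero, and substitute
\begin{align*}
z_i&\mapsto(1+x_i)^{-1}\cdots(1+x_1)^{-1}\rho_x,\\
\bar z_i&\mapsto(1+y_{i+1})\cdots(1+y_d)(1+x_d)^{-1}\cdots(1+x_1)^{-1}\rho_x.
\end{align*}
This commutes with $Q$. We obtain a series $\theta\in\CO$ of degree $1-d$ such that $Q\theta$ is closed and the coefficient of $t$ is $\pm c$.

A word of $\theta$ which contains $t$ has the form $w'tw''$, where $w'$ and $w''$ are words in the $x_i,y_i$. Keep the words of this form without letters $y_i$, delete $t$, and let the variables commute. This gives a series $v\in R[[x_1,\cdots,x_d]]$ with constant term $\pm c$.

\medskip
\noindent\emph{The series $v$ is constant.} This is the step which uses the second torus. Fix a commutative monomial $\mu\neq1$ in $x_1,\cdots,x_d$. Let $L$ be the functional equal to $1$ on all rotations of the words $y_1y_{\{2,\cdots,d\}}w$, where $w$ is an ordering of $\mu$, and equal to $0$ on all other words. No signs occur in these rotations, since at most one letter has non-zero degree. So $L$ factors through $N$, and $L(Q\theta)=0$.

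We compute $L(Q\theta)$ term by term. The functional $L$ is unchanged when two adjacent letters $x_i,x_j$ are exchanged, and it vanishes on words containing an $x_I$ with $|I|\geq2$. Hence it kills every multiple of a $Qx_I$ or of $\rho_x$. It also kills every multiple of $Qy_I$ for $I\neq[d]$. Indeed, the words in its support have just two letters $y$, and their index sets cover $[d]$.

Only the terms $w'\rho_yw''$ remain. Such a term contributes exactly when $w''w'$ is an ordering of $\mu$. It does so only through the summand $\pm y_1y_{\{2,\cdots,d\}}$ of $\rho_y$, because for $\mu\neq1$ the opposite order gives a different cyclic word. So $L(Q\theta)$ is, up to sign, the coefficient of $\mu$ in $v$. Thus $v=\pm c$.

\medskip
\noindent\emph{Conclusion.} The substitution $\CO\to\CO_\Lambda$ which fixes the $x_I$ and sends
$$y_I\mapsto0,\qquad t\mapsto-(1+x_d)^{-1}\cdots(1+x_1)^{-1}x_{[d]}$$
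commutes with $Q$. The image $\theta'$ of $\theta$ satisfies the hypothesis of Lemma \ref{lem:torus}, and $v_{\theta'}=\pm c\prod_i(1+x_i)^{-1}$. Every coefficient of this series is $\pm c$. This proves \eqref{eq:div}.

The complex $C^*(M;R)$ is homotopy equivalent to a finite free complex in degrees $0,\cdots,d$, and $H^0=H^d=R$. So (3) forces the dimension of $\phi$ to be $d$ and $c$ to be a unit. By \eqref{eq:div}, $R$ then contains $\QQ$.

Conversely, $C^*(M;\QQ)$ is proper Calabi--Yau \cite{BD}, so it has a cyclic minimal model \cite{KS}. If $R$ contains $\QQ$, extension of scalars gives a cyclic minimal model of $C^*(M;R)$. The pull-back of its pairing satisfies (1), (2), (3).
\end{proof}

\section{Filtered $\AI$-algebras}
We use the notion of a gapped filtered $\AI$-algebra from \cite{FOOO} and \cite[Section 8]{C}, with $R$ in place of the ground field. The terms of energy zero of such an algebra $C$ form an $\AI$-algebra $\overline C$ over $R$. A filtered homotopy equivalence reduces to an equivalence. We call $C$ cyclic if $\overline C$ is cyclic and all the operations $m_{k,\beta}$ satisfy \eqref{eq:cyc} for its pairing. For a Lagrangian submanifold $M$, the filtered $\AI$-algebra is a deformation of the cochain algebra of $M$.

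\begin{corollary}\label{cor:fil}
Let $M$ be as in Theorem \ref{thm:mfd}, and suppose that $R$ does not contain $\QQ$. Let $C$ be a gapped filtered $\AI$-algebra with an equivalence $C^*(M;R)\to\overline C$. Then $C$ is not homotopy equivalent to a cyclic gapped filtered $\AI$-algebra.
\end{corollary}
\begin{proof}
A homotopy equivalence $C\to B$ with $B$ cyclic would give an equivalence $C^*(M;R)\to\overline B$. This contradicts Theorem \ref{thm:mfd}.
\end{proof}

The obstruction is thus present before any holomorphic disc is counted, and no choice of perturbations can remove it. Our argument depends on cohomology classes of degree one. We have not decided whether a simply connected closed manifold can fail to have a cyclic model over $\FF_p$.

\end{document}
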